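\documentclass{amsart}
\usepackage{amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bT}{\mathbf T}
\newcommand{\bA}{\mathbf A}
\newcommand{\cU}{\mathcal U}

\title{An algorithm for detecting non-loose links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that decides whether a Legendrian link, or a null-homologous transverse link, with irreducible complement in a contact 3-manifold is non-loose. As a consequence non-looseness is decidable for every link in every contact structure on $S^3$. The same algorithm decides tightness on every closed irreducible 3-manifold that is neither hyperbolic nor Seifert fibered. We also prove a gluing theorem along tori that does not assume universal tightness.
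\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Non-loose links are the Legendrian and transverse links whose complements are tight. Looseness is certified by exhibiting one overtwisted disk. Non-looseness, like tightness, is a statement about all disks at once. It is usually established by a nonvanishing invariant, by surgery, or by classifying the contact structures on a simple complement, as in \cite{EMM}.

The following criterion of Ito and Kawamuro holds in general. For the empty link it is the tightness criterion of Honda, Kazez and Mati\'c \cite{HKM}.

\begin{theorem}\cite[Theorem 4.1]{IK}
A transverse link in $(M,\xi)$ is non-loose exactly when all of its closed braid representatives, in all open books supporting $\xi$, are quasi-right-veering.
\end{theorem}

This criterion ranges over infinitely many braids and open books. It can confirm looseness in finite time, but it does not say when an unsuccessful search may stop. The refinement in \cite{IK2} and Wand's criterion for tightness \cite{Wa} also involve an unbounded search. Honda \cite{Ho3} gave an algorithm for tightness on handlebodies. Colin, Giroux and Honda \cite{CGH} showed that the tight structures on a given manifold are generated from finitely many by Lutz twists along tori, but their theorem does not tell which of the resulting structures are tight. The algorithm of Dynnikov and Prasolov \cite{DP} compares Legendrian knots in the standard sphere, where looseness does not arise.

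In this paper we show that the question has a finite answer. Our main result is the following.\\

\noindent{\bf Theorem~\ref{thm:main}.}
{\em Let $M$ range over the compact irreducible oriented 3-manifolds whose boundary is a possibly empty union of tori, other than the closed hyperbolic and the closed Seifert fibered ones. There is an algorithm that, given $M$ and a contact structure on $M$ with convex boundary, decides whether it is tight.}\\

No assumption is made on Floer invariants, universal tightness or Giroux torsion. The two excluded classes of closed manifolds are not treated here, and we do not estimate the running time. Neither class contains a link exterior, so we obtain:\\

\noindent{\bf Theorem~\ref{thm:links}.}
{\em There is an algorithm that decides whether a nonempty Legendrian link, or a nonempty null-homologous transverse link, with irreducible complement in a closed contact 3-manifold is non-loose. In $S^3$, with any contact structure, the irreducibility assumption can be dropped.}\\

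The difficulty is that a convex decomposition may have to become very complicated before an overtwisted disk appears. We use the normal form of \cite{CGH}, in which long parallel families of dividing curves fit together into tori. The new point is to control a whole \emph{path} of decompositions, by showing that its most complicated terms can be avoided. Sections~\ref{sec:shortcuts}--\ref{sec:bounds} carry this out.

What remains unbounded is a multicurve on a surface. Up to homeomorphism it is determined by finite data and some multiplicities, which count Giroux torsion. To handle these we need a gluing theorem. Let $\cU=(T^2\times\mathbb R,\ \ker(\cos z\,dx-\sin z\,dy))$.\\

\noindent{\bf Theorem~\ref{thm:gluing}.}
{\em Cut a contact 3-manifold along a convex torus with two dividing curves, and attach two complementary halves of $\cU$ to the new boundary components. If the result is tight, then so is the original manifold.}\\

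Colin's gluing theorem along pre-Lagrangian tori \cite{Co2} assumes universal tightness, whereas this one does not. It lets us cap the multiplicities at a finite value, in the way counters are capped in the covering problem for vector addition systems \cite{Ra}.

\section{Convex surfaces and peak reduction}\label{sec:prelim}

Manifolds are oriented, and contact structures are positive and cooriented. We assume familiarity with convex surfaces and bypasses \cite{Gi1,Ho1}. We write $M|F$ for $M$ cut along $F$.

A \emph{description} of a compact contact manifold with convex boundary is a polyhedral decomposition with Legendrian 1-skeleton, convex 2-cells and tight 3-cells, together with the dividing sets of the 2-cells. It determines the contact structure up to isotopy, and there are finitely many of each size. Our input is a description; open books, closed braids and surgery diagrams can be converted into one.

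A quantity is \emph{bounded} if it is at most a number that can be computed from the topological data and the constants already chosen, independently of the contact structure in the interior. \emph{Large} and \emph{many} mean exceeding a suitable such number.

We use the following standard facts.
\begin{itemize}
\item[(C1)] A tight ball has connected dividing set and is determined by its boundary \cite{El}. If a bypass is attached to it from outside, then either the result is tight, or the ball contains a bypass along the same arc and the two form an overtwisted disk \cite{Ho3}.
\item[(C2)] Two isotopic convex surfaces, closed or with the same Legendrian boundary, are joined by a sequence of convex surfaces in which consecutive terms cobound a product region. If that region is tight, it is a union of bypass layers. The same holds for systems of surfaces, moving one at a time. Any such system can be isotoped off a given overtwisted disk \cite{Co1,Ho3}.
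\item[(C3)] Two Legendrian tangles that are isotopic relative to their ends have a common stabilization \cite{FT}. In an overtwisted manifold, every Legendrian tangle or graph has a stabilization with overtwisted complement.
\item[(C4)] A tight bypass layer on a torus is invariant, or is a basic slice, or changes the number of dividing curves by two and preserves their slope. A tight $T^2\times I$ with Giroux torsion and two dividing curves at each end embeds in $\cU$ \cite{Gi2,Ho1}.
\item[(C5)] Let $X$ be a circle bundle over a surface $\Sigma$ with no closed component. Call $X$ \emph{vertical} if $\partial X$ is convex and its dividing curves are fibers. Every tight structure on $X$ is then isotopic to a fiberwise invariant one. These are classified by the multicurve in $\Sigma$ over which the fibers are Legendrian. An invariant structure is tight exactly when the multicurve has no contractible closed component \cite{Gi3,Ho2}. (The classification cuts $X$ along vertical annuli and does not use orientability of $\Sigma$.)
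\item[(C6)] Tightness of a contact handlebody with convex boundary is decidable \cite{Ho3}.
\end{itemize}

By (C3) and (C6), overtwistedness can always be confirmed in finite time: stabilize the 1-skeleton repeatedly and test its complement.

Consider a graph whose vertices have \emph{heights} in a well-ordered set, adjacent vertices having different heights. A \emph{descent} of a vertex $z$ is an edge to a lower vertex. Two descents are \emph{linked} if their lower ends are joined by a path all of whose vertices are lower than $z$.

\begin{lemma}\label{lem:peak}
Suppose that at each vertex higher than $h_0$ all descents are linked. Then two vertices of height at most $h_0$ in the same component are joined by a path of height at most $h_0$.
\end{lemma}

\begin{proof}
Choose a path that minimizes first its maximal height and then the number of vertices attaining it. A maximal vertex higher than $h_0$ could be bypassed.
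\end{proof}

\section{Shortcuts}\label{sec:shortcuts}

Let $\bT$ be a system of disjoint convex tori in the interior of $M$. Let $E$ be a system of framed Legendrian arcs, properly embedded in $M|\bT$. Both lie in fixed isotopy classes, and either may be empty. Let $H$ be the complement in $M|\bT$ of standard neighborhoods of the arcs. The annuli of $\partial H$ around the arcs are the \emph{tubes}. Every arc is required to have negative twisting, and $w(E)$ is the number of times the framing longitudes cross the dividing set.

On each torus of $\bT$ fix a flat structure and two independent classes $f_1,f_2$. We always make the dividing set $\Gamma$ linear, and we put
\[ h(\bT)=\sum_{T\in\bT}\bigl(|\Gamma_T\cdot f_1|+|\Gamma_T\cdot f_2|\bigr), \]
using geometric intersection numbers.

Form a graph whose vertices are the pairs $z=(\bT,E)$ up to contact isotopy, together with a lowest vertex $*$. Order the pairs by $h$, then by a fixed enumeration of the dividing sets, and then by $w$. There are three kinds of descents.
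\begin{enumerate}
\item A bypass in $H$ along a longitudinal arc of a tube. This destabilizes $E$.
\item A bypass in $H$ on $\bT$ that lowers the height, followed by any choice of arcs for the new tori. By (C3) the choice does not matter for linking.
\item An edge to $*$, present when $H$ is overtwisted. We then call $z$ \emph{bad}.
\end{enumerate}
The first two kinds are \emph{bypass descents}, and we write $z_a$ for the result of a bypass $a$. A torus with a contractible dividing curve is read as $*$.

An arc in $\partial H$ is \emph{straight} if it is a longitudinal arc of a tube, or if it lies in $\bT$ and crosses $\Gamma$ always in the same direction and very many times per unit length. Thus a straight arc in $\bT$ with boundedly many crossings is short.

By (C4), a descent of type (2) on a torus of large height either removes two dividing curves or replaces the slope by one of its two Farey parents. It lowers whichever of $|\Gamma\cdot f_i|$ is larger, so it can be attached along a short straight arc. On a torus of bounded height it can be attached along an arc of bounded length.

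\begin{lemma}\label{lem:rich}
There is a constant $c$ with the following property. Let $\Delta\subset H$ be a convex surface whose Legendrian boundary contains a straight arc or closed curve $\sigma$. Suppose that at least $c$ dividing arcs of $\Delta$ are parallel into $\sigma$. Then there are bypass descents whose half-disks miss $\Delta$, and all of them are linked.
\end{lemma}

\begin{proof}
An innermost arc gives a bypass, which can be pushed off $\Delta$. More generally, let $D\subset\Delta$ be a half-disk cut off by a Legendrian arc running just outside one of the given dividing arcs, and suppose that $D$ contains boundedly many of them. Attaching its bypasses, innermost first, leads from $z$ through lower vertices to a vertex $z_D$.

Let $a$ be a bypass descent missing $\Delta$. We claim that $z_a$ is joined to $z_D$ below $z$, unless $a$ lies on the same tube as $D$ at the level of an end of the base of $D$.

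If $a$ and $D$ lie on different tubes or tori, or at disjoint levels of one tube, perform both.

Suppose that $a$ lies on the same tube, between the ends of the base. Then $D$ extends to a disk between a subarc of the destabilized arc and the outer boundary of $D$, along which the twisting is zero. Make this disk convex. All its dividing arcs end on the destabilized arc, so further destabilizations lead from $z_a$ to $z_D$.

Suppose that both lie on the same torus. Their bases are short and disjoint; if they are on opposite sides, first slide one along $\Gamma$. Choose curves in the classes $f_1,f_2$ that meet $\Gamma$ minimally, such that one contains the base of $D$ and otherwise both avoid the two bases. Attaching $a$ changes neither crossing number, and each bypass from $D$ lowers one of them. So we can pass from $z_a$ to $z_D$ by attaching $D$ and removing $a$, through tori with smaller $h$.

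If a contractible dividing curve appears during one of these operations, both ends are joined to $*$. This proves the claim.

For large $c$, the surface $\Delta$ has either twenty innermost arcs, or twenty nested arcs enclosing boundedly many others. The corresponding vertices $z_D$ are joined to one another below $z$, and the claim applies to at least one of them for each $a$.
\end{proof}

\begin{definition}[Shortcut]
A \emph{shortcut} is a Legendrian arc $\beta\subset H$ that cobounds a half-disk with a straight arc $\sigma$, such that $tw(\beta)\geq tw(\sigma)+c+2$ for the framing given by the half-disk.
\end{definition}

\begin{corollary}\label{cor:shortcut}
There are bypass descents whose half-disks miss a given shortcut $\beta$, and all of them are linked. Their class, denoted by $[\beta]$, contains the edge to $*$ if some overtwisted disk misses $\beta$.
\end{corollary}

\begin{proof}
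Stabilize $\beta$ if its twisting is positive. Then every convex half-disk spanning $\beta$ satisfies the hypothesis of Lemma~\ref{lem:rich}. If two of them have disjoint interiors, a bypass pushed off one misses both. By (C2), all of them therefore give the same class.

A bypass missing $\beta$ retracts smoothly to its attaching arc, and $\sigma$ can be led around that arc. So the bypass misses some spanning half-disk. An overtwisted disk missing $\beta$ also misses some spanning half-disk, and the bypasses in that half-disk have bad lower ends.
\end{proof}

\section{Spirals and normal tori}\label{sec:spirals}

\subsection{Positions}
An \emph{ideal cell structure} on a 3-manifold consists of properly embedded arcs (\emph{edges}) and disks (\emph{faces}) that cut it into balls (\emph{cells}). The boundary of each face runs alternately along edges and along the boundary of the manifold, where the faces trace a graph called the \emph{pattern}.

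Give $M|\bT$ such a structure, and let $E$ realize its edges. Each torus of $\bT$ carries two patterns, one from each side. We require both to be tilings by convex polygons in the flat structure, with the vertices moved slightly onto $\Gamma$. The pattern on $\partial M$ has boundedly many crossings with the dividing set.

The faces are now disks in $H$. A \emph{side} is an arc in which a face meets a tube or a torus. It is \emph{long} if it is straight and has many crossings.

\begin{definition}[Position]
A \emph{position} is a system of convex faces with Legendrian boundary in $H$, together with at most three \emph{marks}. A mark is a ball that meets the faces and $\partial H$ in a bounded region containing boundedly many dividing arcs. The boundaries of the faces may be perturbed inside the marks. We require that the cells, with the marks removed and the corners rounded, be tight balls.
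\end{definition}

\begin{lemma}\label{lem:positions}
If $z_a$ is not bad, then the bypass $a$ lies in a mark of some position. Any two positions are joined by a sequence of steps, each of which adds a mark, erases a mark or changes the inside of one, unless each of them is so joined to a position with an overtwisted mark. The latter happens whenever $H$ is overtwisted.
\end{lemma}

\begin{proof}
For the first statement, make the faces convex in the complement of $a$. For the rest, move the faces one bypass at a time, using (C2). Each bypass is first cut off from one cell as a mark, and then handed over to the cell on the other side. By (C1), this either gives a position, or exhibits a second bypass that makes the mark overtwisted. A mark containing a descent is erased in the same way. If $H$ is overtwisted, move the faces toward a system that misses an overtwisted disk.
\end{proof}

\subsection{Pencils}
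We now describe three situations in which a position has many shortcuts. Let $B$ be a cell, let $\gamma$ be its dividing curve, and let $s$ be a long side, pushed slightly into the adjacent tube or torus of $\partial B$. Let $q_1,q_2,\dots$ be the points of $s\cap\gamma$, in order. The complement of $s$ in $\partial B$ is a disk, and each arc of $\gamma$ in it either \emph{returns} to the bank of $s$ that it left, or \emph{traverses} to the other bank. The traversing arcs are all parallel.

\smallskip\noindent
{\bf (P1) Many arcs return to one bank.} Draw many arcs on $\partial B$, following $s$ and the returning arcs, each of which cuts off a disk containing many returning arcs. Choose these disks pairwise disjoint or deeply nested. Pushed slightly into $B$, the arcs are shortcuts. An innermost bypass of one of the disks misses the other arcs, so the shortcuts all have the same class.

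\smallskip
Suppose instead that boundedly many arcs return. Then $s$ is a union of boundedly many stretches, on each of which $\gamma$ leads from $q_i$ to $q_{i+k}$ for a bounded constant $k$. The \emph{shift} $k$ is even, and it is nonzero because $\gamma$ is connected. We count it as positive when the spiral has the handedness produced by edge-rounding. For example, an invariant neighborhood of a disk with many parallel dividing arcs has shift $2$, since each of four rounded corners contributes $\frac12$.

\smallskip\noindent
{\bf (P2) A long stretch has $k\neq2$.} Let $\beta$ follow $\gamma$ for $m$ turns, pushed slightly into $B$. It is parallel to a subarc $\sigma\subset s$ with twisting $-m|k|/2$. It passes under $\sigma$ once per turn, always with the same sign. Hence its twisting relative to a spanning half-disk is $\pm m$, up to a bounded error, with the sign depending only on the handedness. The sign is negative for $k>0$. Indeed, the example above embeds in the standard $T^3$ with $\sigma$ on a Legendrian fiber of maximal twisting, so it contains no shortcut. Therefore
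\[ tw(\beta)-tw(\sigma)=\tfrac m2\,|k-2|+O(1), \]
and $\beta$ is a shortcut for large $m$. Disjoint parts of the stretch give many shortcuts with disjoint half-disks, hence with the same class.

\smallskip
On a torus of $\bT$ with large height, choose at each vertex $v$ of each pattern one pattern edge that crosses $\Gamma$ steeply upward, and one that crosses it steeply downward. This is possible because the tiles are convex. A \emph{corner arc} is an arc in a face that cuts off the corner at $v$.

\smallskip\noindent
{\bf (P3) Both chosen faces at $v$ contain many corner arcs, and (P1) does not occur.} Join two corner arcs of the same large depth by an arc running around the tube. The result has bounded twisting. It is parallel to a straight arc that passes beside $v$ and has many crossings, so it is a shortcut. Different depths give many nested shortcuts with the same class.

\smallskip
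In each case we discard the shortcuts that meet a mark, and we call the remaining family a \emph{pencil}. Its members lie as close as we like to the faces and $\partial H$. Any straight arc with three crossings is missed by one of them. A pencil survives when a mark is erased or altered.

\begin{lemma}\label{lem:pencil}
All pencils of a position have the same class. This class contains every bypass descent lying in a mark, and it contains the edge to $*$ if a mark is overtwisted.
\end{lemma}

\begin{proof}
The class of a pencil of type (P1) or (P2) contains a bypass lying in a single cell and its marks. Some member of any other pencil misses the attaching arc of this bypass, and so misses the bypass. Two pencils of type (P3) at different vertices have disjoint half-disks. Now apply Corollary~\ref{cor:shortcut}.
\end{proof}

\subsection{Positions without pencils}
Overlay the two patterns on each torus of $\bT$. A \emph{stack} is a maximal family of parallel dividing arcs, not separated by a mark, in a face or in a polygon of the overlay. The next proposition is a variant of the normal form in \cite{CGH}.

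\begin{proposition}\label{prop:normal}
If a position has no pencil, then there is a closed embedded surface $S$ with the following properties.
\begin{enumerate}
\item Every component of $S$ has Euler characteristic zero.
\item $S$ meets each cell in disks, each of which crosses each side at most once.
\item $S$ meets the faces and polygons in arcs parallel to stacks. In each stack, the number of arcs of $S$ differs from the number of dividing arcs by a bounded amount.
\item No arc of $S$ in a face has both ends on one side. At each vertex, at most one of the two chosen faces contains corner arcs of $S$.
\end{enumerate}
Given $\ell$, we may also require $S$ to miss every side with at most $\ell$ crossings. The bound in {\rm(3)} then depends on $\ell$.
\end{proposition}

\begin{proof}
Since (P1) does not occur, there are boundedly many stacks. Since (P2) does not occur, $\gamma$ leads from $q_i$ to $q_{i+2}$ for all but boundedly many points of every side. Call such a subarc of $\gamma$ a \emph{turn}.

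Consecutive turns bound disjoint strips in $\partial B$. Only boundedly many strips contain an end of a side, an exceptional point, a mark, or a region between different stacks. Delete these strips and a few neighbors. What remains is a bounded number of annuli in $\partial B$, each filled by parallel turns. We call them \emph{spirals}. Annuli obtained from different sides agree up to boundedly many turns, so we may take the spirals to be disjoint.

A turn of a spiral meets any side $s'$ at most once. Indeed, after crossing $s'$, the curve $\gamma$ next meets $s'$ two points away, and that point lies on a different turn of the same spiral. So spirals have bounded length.

Discard the spirals that use a boundary-parallel stack or a side with at most $\ell$ crossings. At each vertex, discard also the spirals that use the corner arcs in one of the two chosen faces. Since (P1) and (P3) do not occur, this can be done so that all discarded spirals have bounded width.

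For each stack, the total widths of the spirals using it from its two sides now agree up to a bounded error. These linear equations belong to a computable finite list. So there is an exact nonnegative integer solution at bounded distance from the widths \cite[\S17.2]{Sc}. Replace each spiral by the corresponding number of parallel disks. These disks glue to a surface $S$ satisfying (2)--(4).

To prove (1), take a component of $S$, and replace it by the boundary of its neighborhood if it is one-sided. Orient and coorient it. Number the dividing arcs consecutively along each side, in the direction of the coorientation. Going around the boundary of one disk changes the number by $2$.

We add up these changes over all disks in a second way. Each passage along a stack occurs twice, in opposite directions, so these contributions cancel. Each rounded corner contributes $\frac12$. A full meridian of a tube contributes $-2$, because cutting a convex surface along a Legendrian arc creates four corners and one meridian but no shift. So a crossing with an edge that meets $d$ faces contributes $d-2$. A crossing with a pattern edge, where three 2-cells meet, contributes $1=3-2$. If the component has $n_0$ vertices, $n_1$ arcs and $n_2$ disks, we get
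\[ 2n_2=\sum(d-2)=2n_1-2n_0 . \]
This proves (1).
\end{proof}

\section{Bounds for convex decompositions}\label{sec:bounds}

From now on $M$ is as in Theorem~\ref{thm:main}. Its JSJ decomposition and the geometric structures on the pieces are computable \cite{Ku}. If $M$ is a Sol manifold, we cut along one torus. Every piece has nonempty boundary and is hyperbolic or Seifert fibered.

On a hyperbolic piece we use the Epstein--Penner decomposition into convex ideal polyhedra \cite{EP}. On a Seifert piece, cut the base orbifold along essential arcs into disks with at most one cone point. The faces come from the vertical annuli over these arcs and from one horizontal surface, and the edges are their intersections. In both cases the patterns are convex tilings of flat tori.

\subsection{The JSJ tori}

\begin{proposition}\label{prop:jsj}
Suppose that $M$ is overtwisted. Starting from a convex JSJ system of bounded height, a sequence of bypass moves through systems of bounded height leads to a system $\bT$ such that $M|\bT$ is overtwisted.
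\end{proposition}

\begin{proof}
By (C2) and (C3), the initial system is joined to $*$ in the graph of Section~\ref{sec:shortcuts}. By Lemma~\ref{lem:peak} it suffices to link all descents of $z=(\bT,E)$ when $h(\bT)$ is large. By Lemmas~\ref{lem:positions} and \ref{lem:pencil}, this follows once we show that every position of $z$ has a pencil.

Suppose that some position has none. By the pigeonhole principle we may choose a bounded $\ell$ such that each torus has either all its sides of at most $\ell$ crossings, or height much larger than the errors in Proposition~\ref{prop:normal} for this $\ell$. Some torus is of the second kind. Let $S$ be the boundary of a regular neighborhood of the surface given by the proposition. It is a union of tori, and it meets only the tori of $\bT$ of the second kind.

On such a torus $T$, the signed crossing numbers of $S$ with the edges of the overlay differ by a bounded amount from twice those of $\Gamma$. So, after a small displacement of the vertices, $S\cap T$ is a nonempty family of closely spaced parallel lines. Thus $\bT$ cuts some components of $S$ into annuli.

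These annuli cannot all be essential. Otherwise the fibrations of two adjacent pieces would match, or the monodromy of a Sol torus bundle would fix a slope. So there is an innermost boundary-parallel annulus $A$ in a piece $P$. It cobounds a solid torus $U$ with a thin linear annulus $A'\subset T$. Pass to the universal cover of $P$, keeping the same names for compatible lifts.

\smallskip\noindent{\em Step 1: every edge meeting $U$ ends on $T$.}
We define a depth, invariant under the stabilizer of $T$, such that each edge $e$ not ending on $T$ lies in a face that misses $T$ and whose other edges are deeper.

If $P$ is Seifert fibered, the depth is the distance from $T$ in the tree dual to the vertical annuli, and the face is the horizontal one beyond $e$. If $P$ is hyperbolic, put $T$ at infinity in the upper half-space, and let the depth be the reciprocal of the Euclidean diameter. The dihedral angles at $e$ are less than $\pi$, so some face points into the half-ball with diameter $e$. Its other edges have smaller diameter.

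The region $U$ is cocompact under a cyclic group stabilizing $T$. So if the claim fails, there is a deepest edge $e$ that meets $U$ and does not end on $T$. In the face just described, $U$ touches no side except the one on $e$. Thus $A$ has an arc with both ends on that side, contrary to Proposition~\ref{prop:normal}(4).

\smallskip\noindent{\em Step 2: every edge meeting $U$ ends in $A'$.}
Take a linear function on $T$ that is constant on the components of $\partial A'$. If a vertex above $A'$ carries an edge meeting $U$, take a highest such vertex. The face over its upward pattern edge gives the same contradiction. Vertices below $A'$ are excluded in the same way.

\smallskip
Suppose now that $A'$ contains a vertex $v$. The chosen upward and downward pattern edges at $v$ leave $A'$. By Steps 1 and 2, the arcs of $A$ that start where they leave must end on the edge at $v$. So both chosen faces contain corner arcs of $S$. If $A'$ contains no vertex, then some pattern edge crosses it, and the face over that edge contains an arc of $A$ with both ends on it. Both cases contradict Proposition~\ref{prop:normal}(4).
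\end{proof}

\subsection{Singular fibers}

\begin{proposition}\label{prop:singular}
Let $P$ be a Seifert piece with bounded dividing set on its boundary. Consider systems $\bT$ of convex tori around the singular fibers. If $P$ is tight, a system of bounded height exists, and any two are joined by bypass moves through systems of bounded height. If $P$ is overtwisted, any system of bounded height is so joined to one with $P|\bT$ overtwisted.
\end{proposition}

\begin{proof}
Take $E=\emptyset$, let $f_1$ be the regular fiber, and let $f_2$ be the meridian. Suppose that $T\in\bT$ has large height. If $|\Gamma\cdot f_1|$ is large, consider vertical annuli from $T$ to a fixed Legendrian fiber in $\partial P$. Otherwise $|\Gamma\cdot f_2|$ is large, and we consider meridian disks.

All these surfaces satisfy the hypothesis of Lemma~\ref{lem:rich}. As in Corollary~\ref{cor:shortcut}, they give a single class, and any given bypass descent or overtwisted disk misses one of them. So descents exist and are all linked. Apply Lemma~\ref{lem:peak}.
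\end{proof}

\subsection{Hyperbolic pieces}
Let $P$ be a hyperbolic piece with bounded dividing set on its boundary. Here $w(E)$ cannot be bounded, because torsion may accumulate in the cusps. We therefore allow collars to be discarded.

A \emph{core} $C\subset P$ is the complement of a collar of $\partial P$, with convex boundary carrying a Legendrian copy of the pattern. Let $t(C)$ be the largest number of crossings on a pattern edge. Let $E$ realize the edges of $C$.

Fix $t_0\geq\max(t(P),4)$; a bounded number $t_1\geq t_0$ is chosen below. Call $(C,E)$ \emph{admissible} if either $t(C)\leq t_0$, or $t(C)\leq t_1$ and $E$ has no destabilization in $C$. Form a graph on the admissible pairs and $*$, with height $w(E)$. Its descents are:
\begin{enumerate}
\item destabilizations;
\item \emph{restrictions} $(C,E)\to(C',E\cap C')$, where $C'$ is cut off by a \emph{section}, that is, a convex torus parallel to a component of $\partial C$, with $E$ crossing the layer between them in product arcs;
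\item an edge to $*$ if $H$ or $P\setminus C$ is overtwisted.
\end{enumerate}

\begin{proposition}\label{prop:cores}
Every admissible pair of large height has a descent, and all its descents are linked.
\end{proposition}

\begin{proof}
Let $z=(C,E)$. If $P\setminus C$ is overtwisted, every descent leads to a neighbor of $*$, so assume that it is tight.

Suppose that a position has no pencil, and let $S$ be given by Proposition~\ref{prop:normal}, missing $\partial C$. The exterior dihedral angles crossed by a disk of $S$ add up to at least $2\pi$, with equality only for the link of an ideal vertex. By the combinatorial Gauss--Bonnet formula \cite{La} and $\chi(S)=0$, the surface $S$ consists of cusp tori. So when $w(E)$ is large, some cusp is surrounded by very wide spirals in every cell.

In any position, a \emph{deep section} is a section that runs through the middle of such spirals and meets all the edges at the same distance from $\partial C$, counted in crossings. Consider the rectangle of a face lying outside a deep section $\Sigma$. Its two tube sides have equally many crossings. Counting endpoints gives
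\begin{equation}\label{eq:t}
t(\Sigma)\leq\max(t(C),4)+2m,
\end{equation}
where $m$ is the number of dividing arcs outside $\Sigma$ that are parallel into a tube.

If there is no pencil, then $m$ is bounded. We choose $t_1$ so that $t(\Sigma)\leq t_1$ in that case whenever $t(C)\leq t_0$. If $t(C)>t_0$, then $m=0$. From now on deep sections are required to satisfy $t(\Sigma)\leq t_1$. Thus every position has a pencil or a deep section.

\smallskip\noindent{\em Step 1: the class of a deep section.}
Suppose that restriction along $\Sigma$ gives an admissible pair. Then every destabilization missing $\Sigma$ is linked with this restriction. One outside $\Sigma$ does not change the restricted pair. One inside $\Sigma$ can exist only if the restricted pair has $t\leq t_0$, and then it commutes with the restriction.

Suppose that the restriction is not admissible. Then there is a destabilization inside $\Sigma$, and by \eqref{eq:t} there is one outside. Every inner one commutes with every outer one.

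In both cases we obtain a class $[\Sigma]$ of linked descents that contains all destabilizations missing $\Sigma$. It contains the edge to $*$ if an overtwisted disk in $H$ misses $\Sigma$.

\smallskip\noindent{\em Step 2: the class of a position.}
The class of a pencil contains a bypass missing any given deep section: use an innermost returning arc in (P1), or a part of the stretch in (P2). So it equals the class of that section.

Now let $\Sigma,\Sigma'$ be disjoint deep sections. If a destabilization misses both, their classes agree. Otherwise $m=0$ in \eqref{eq:t}. Then both restrictions are admissible, as is the restriction to the common smaller core, and again the classes agree. Deep sections that meet are compared with a third, disjoint from both.

So each position has a well-defined class, and it is unchanged by the steps in Lemma~\ref{lem:positions}. It follows that all destabilizations, and the edge to $*$ if present, are linked with the class of any position.

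\smallskip\noindent{\em Step 3: arbitrary restrictions.}
Consider a restriction along a section $\Sigma_1$. If a destabilization misses $\Sigma_1$, it is linked with this restriction as in Step 1.

Otherwise both parts of $H|\Sigma_1$ are tight and have no destabilizations. Make the faces convex in each part. One of the parts has large weight, so it contains a deep section $\Sigma$. For the inner part this was shown above. In the outer part the faces are rectangles with no arcs parallel into the tubes, and the conclusion is immediate.

Apply \eqref{eq:t} with $m=0$ in the part containing $\Sigma$. It shows that the restriction of $z$ along $\Sigma$, and the restriction along both sections, are admissible. So the restrictions along $\Sigma_1$ and $\Sigma$ are linked.

If the cells of $H$ obtained by gluing the two parts are tight, then $\Sigma$ is a deep section of a position and we are done. Otherwise, note that wide spirals contain disks with $tb=-1$ on both sides of $\Sigma$, and that gluing along such disks preserves tightness. Hence an overtwisted disk misses $\Sigma$, and the restriction is linked with the edge to $*$.
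\end{proof}

Any tangle in a core extends through the collar to $P$. So (C3), Lemma~\ref{lem:peak} and Proposition~\ref{prop:cores} give the analogue of Proposition~\ref{prop:singular}. If $P$ is tight, then pairs $(C,E)$ with bounded $t$ and $w$ exist, and any two are joined through such pairs. If $P$ is overtwisted, each is so joined to a neighbor of $*$.

\section{Gluing along tori}\label{sec:gluing}

We write compositions of layers from left to right. A \emph{half} of $\cU$ is one side of a convex torus isotopic to a level.

\begin{theorem}\label{thm:gluing}
Let $T$ be a convex torus with two dividing curves in the interior of a contact 3-manifold $N$, not necessarily compact, and let $X=N|T$. Identify $T$ with a convex torus that splits $\cU$ into halves $U^-$ and $U^+$. If $U^-XU^+$ is tight, then $N$ is tight.
\end{theorem}

\begin{proof}
A \emph{state} is a contact manifold $X$ together with an identification of its two new boundary tori. Moving $T$ across a layer $b$ replaces $bX'$ by $X'b$, or conversely. If $N$ is overtwisted, (C2) gives a sequence of bypass moves from the initial state through tight states to an overtwisted one.

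By (C5), layers that preserve the slope are given by diagrams in an annulus. Let $u_j$ be the diagram with $2n$ points on the left and $2n-2$ on the right, in which the left points $j,j+1$ are joined by a short arc. Let $v_j$ be its mirror image. Such layers are studied in \cite{Ho4}. We use three relations.
\begin{itemize}
\item $v_ju_j$ is overtwisted.
\item $v_{j\pm1}u_j$ is invariant. In particular $u_j$ can be cancelled on the left, and $u_jX'$ is tight if $X'$ is. The mirror statements hold for $v_j$.
\item If the two arcs are disjoint and $2n\geq6$, then $v_ku_j=u_{j'}v_{k'}$ for suitable $j',k'$.
\end{itemize}
The moves that lower the number of dividing curves are $u_jX'\to X'u_j$ and $X'v_k\to v_kX'$. Their inverses preserve tightness.

\smallskip\noindent{\em Step 1: we may assume that at most four dividing curves occur.}
Choose the sequence to minimize the largest number $2n$ of dividing curves, and then the number of states attaining it. If $2n\geq6$, the maximum occurs at a tight state $X$ with two lowering moves. Up to symmetry there are two cases.

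(a) $X=u_jX'=u_kX''$. If $j=k$, then $X'=X''$. The case $k=j\pm1$ is impossible, since $v_kX$ would be both $X'$ and overtwisted. Otherwise, as $2n\geq6$, one of $v_{j\pm1}$ has its arc disjoint from that of $u_k$. Composing with it gives $X'=u_{k'}Z$ for some $Z$. Then $X=u_ju_{k'}Z=u_ku_{j'}Z$, so $X''=u_{j'}Z$. Both neighbors of $X$ move down to $Zu_ju_{k'}=Zu_ku_{j'}$.

(b) $X=u_jX'=X''v_k$. Cancelling gives $X=u_jZv_k$, and the neighbors are $Zv_ku_j$ and $v_ku_jZ$. If $j=k$, both are overtwisted. If $k=j\pm1$, they are the same state. Otherwise both move down to $v_{k'}Zu_{j'}$.

In every case $X$ can be avoided, and we stop the new sequence at its first overtwisted state. This contradicts minimality.

\smallskip\noindent{\em Step 2.}
Call a state $X$ \emph{safe} if $U^-XU^+$ is tight for some splitting $\cU=U^-U^+$ along a torus with the same dividing set. If $X=bX'$ is safe and $U^+=bV$, then $X'b$ is safe, with halves $U^-b$ and $V$. We show that all states with two dividing curves in the sequence are safe. Since safe states are tight, this finishes the proof.

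Suppose that a layer $b$ with two dividing curves at each end is moved, and that $X=bX'$ is safe. Then $U^-b$ is tight, so by (C4) it is a half of $\cU$. Hence $U^+=bV$, and the next state is safe. This covers basic slices. It also covers a peak of type (b) with four curves, where the layer moved is $v_ku_j$.

It remains to treat $X=u_jX'=u_kX''$ with four curves and $k=j+2$. Assume that $X'u_j$ is safe, with halves $U^\pm$. Then $X$ is safe, with halves $U^-v_{j+1}$ and $u_jU^+$.

The diagram of $U^+$ consists of one arc and infinitely many closed curves. So in $u_jU^+$ the points $k,k+1$ are joined by an arc. If it is the short arc, then $u_jU^+=u_kV$, and $X''u_k$ is safe.

Otherwise $v_ku_jU^+$ has no contractible curve, so it is a half of $\cU$. Let $G$ be the complementary half. Then $Gv_ku_j$ is complementary to $U^+$, so it equals $U^-$. But then
\[ U^-X'=Gv_kX=Gv_ku_kX'' \]
is overtwisted, a contradiction.
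\end{proof}

\section{The algorithm}\label{sec:algorithm}

\subsection{Frames}

\begin{definition}[Frame]
A \emph{frame} in a compact contact manifold $N$ is a codimension zero submanifold $W\supset\partial N$ with convex boundary, together with a circle fibration that makes its exterior $X$ vertical. We allow $X=\emptyset$.

The \emph{size} of a frame is the size of a description of $W$, of the base of $X$, and of the gluing map. It does not involve the contact structure inside $X$.

A \emph{step} is an inclusion $W\subset W'$ of described frames, as a subcomplex of a subdivision, with $X'$ a subbundle of $X$. A \emph{chain} is a sequence of steps in either direction. A frame is \emph{bad} if $X$ is overtwisted, or if some union of cells of $W$ is an overtwisted handlebody.
\end{definition}

We construct \emph{standard} frames, first in circle bundles and then in the JSJ pieces, with the following properties.
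\begin{itemize}
\item[(F1)] If $N$ is tight and its boundary dividing set is bounded, then a standard frame of bounded size exists. Any two are joined by a chain of frames of bounded size.
\item[(F2)] If $N$ is overtwisted, every standard frame of bounded size is joined by such a chain to a bad frame.
\item[(F3)] Suppose that $N$ is obtained from $N'$ by attaching a collar of bounded size. Then the union of this collar with a bounded standard frame of $N'$ is, after a bounded subdivision, either bad or one step from a bounded standard frame of $N$.
\end{itemize}

\begin{lemma}\label{lem:bundle}
Circle bundles over surfaces with boundary have standard frames satisfying {\rm(F1)--(F3)}.
\end{lemma}

\begin{proof}
Let $\bA$ be a system of convex vertical annuli that cuts $N$ into one solid torus $V$. Their boundaries are Legendrian fibers of bounded negative twisting, so each annulus has boundedly many dividing arcs. A diffeomorphism that rotates the fibers and fixes $\partial N$ removes any spiraling of these arcs. So only the numbers of closed dividing curves are unbounded.

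Call an annulus \emph{thin} if it has at most ten closed dividing curves. If all annuli are thin, put $W(\bA)=N$. In this case the meridian of $V$ has bounded twisting after the diffeomorphism, so the frame is bounded.

Otherwise let $W(\bA)$ be a neighborhood of $\partial N$, the thin annuli, and the two end portions of each other annulus. An end portion contains three closed dividing curves and ends on a Legendrian fiber disjoint from the dividing set. Every boundary torus of the exterior then has vertical dividing curves. The frames $W(\bA)$ are the standard ones.

By (C2), systems $\bA$ can be moved one bypass at a time. Their boundaries can also be slid around $\partial N$ inside a bounded collar. A bypass meets at most three dividing curves. If it lies away from the end portions and the annulus has many closed curves, the frame does not change. Otherwise, adding the bypass layer and boundedly many further closed curves gives a bounded frame that contains the frames before and after the move. This proves (F1).

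For (F2), move $\bA$ toward a system missing an overtwisted disk, and stop as soon as a contractible dividing curve appears or $V$ becomes overtwisted. The resulting frame is bad. For (F3), extend the annuli through the collar.
\end{proof}

In a Seifert piece, a standard frame consists of bounded solid tori around the singular fibers and a standard frame of the remaining circle bundle. In a hyperbolic piece, it consists of a core with bounded $t$ and $w$ and standard frames of the collars, on which we fix a fibration. When these solid tori, or the handlebody $H$ of the core, are tight, they have descriptions of bounded size.

\begin{proposition}\label{prop:chain}
From a description of $(M,\xi)$ one can compute a number $b$ with the following property. If $\xi$ is overtwisted, then the frame $W=M$ is joined to a bad frame by a chain of frames of size at most $b$.
\end{proposition}

\begin{proof}
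We first check (F1)--(F3) for a JSJ piece. Section~\ref{sec:bounds} provides a sequence of bounded systems of solid tori, or of bounded cores. We stop it as soon as one of the parts is overtwisted.

Consecutive terms differ by a destabilization inside the core, or by a layer of bounded size. In the first case the two descriptions of the core have a bounded common subdivision, as there are only finitely many possibilities.

In the second case, choose a standard frame for the circle bundles with the layer removed, and add the layer to it. By (F3) for circle bundles, the result is one step from a standard frame for each of the two terms. By (F1) for circle bundles, the two frames obtained in this way for a single term are joined.

If the sequence stops, then either a bounded handlebody is overtwisted and the frame is bad, or a circle bundle is overtwisted and (F2) applies. This proves (F1) and (F2) for the piece. For (F3), leave the solid tori or the core unchanged and use (F3) for the circle bundles.

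Now subdivide the given description so that it contains a JSJ system and standard frames for all pieces. Apply the same argument to the sequence given by Proposition~\ref{prop:jsj}, with the JSJ pieces in place of the circle bundles.
\end{proof}

\subsection{Capping the torsion}
There are finitely many descriptions of frames of size at most $b$. By (C5), a tight structure on the exterior of one of them is given by a multicurve with prescribed endpoints.

Up to homeomorphisms of the base that fix its boundary, these multicurves fall into a computable finite number of families. The members of a family differ only in the multiplicities $n=(n_1,\dots,n_k)$ of some disjoint two-sided closed curves. Each $n_i$ has a fixed parity. Write $\xi(n)$ for the resulting contact structure on $W\cup X$. Raising $n_i$ by two inserts a full twist along a torus.

\begin{lemma}\label{lem:stable}
There is a number $R_0$ such that, in each of these families, $\xi(n)$ and $\xi(n+2e_i)$ are both tight or both overtwisted whenever $n_i\geq R_0$.
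\end{lemma}

\begin{proof}
Otherwise, for one family and one $i$, there are counterexamples with $n_i\to\infty$. Pass to a subsequence in which each coordinate is constant or tends to infinity. Let $I$ be the set of coordinates that tend to infinity.

Cut along a convex torus in each of the layers indexed by $I$, and attach halves of $\cU$ that continue these layers. Every compact subset of the resulting manifold embeds in the tight member of some pair in the subsequence. So this manifold is tight.

Apply Theorem~\ref{thm:gluing} to the tori one at a time. It follows that both members of each sufficiently late pair are tight, a contradiction.
\end{proof}

We do not need to compute $R_0$.

\begin{theorem}\label{thm:main}
Let $M$ range over the compact irreducible oriented 3-manifolds whose boundary is a possibly empty union of tori, other than the closed hyperbolic and the closed Seifert fibered ones. There is an algorithm that, given $M$ and a contact structure $\xi$ on $M$ with convex boundary, decides whether $\xi$ is tight.
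\end{theorem}

\begin{proof}
Compute $b$ as in Proposition~\ref{prop:chain}. For each $R\geq1$ we define a finite graph $\mathcal G_R$.

Its vertices are $*$ and the pairs consisting of a described frame of size at most $b$ and a class of multicurves for its exterior. Two multicurves are in the same class if they are related by homeomorphisms fixing the boundary, and by adding two curves to a family of at least $R$ parallel closed curves. Join a vertex to $*$ if a union of cells of its frame is an overtwisted handlebody. This is decidable by (C6).

For each step $W\subset W'$, the part of $X$ outside $X'$ is a vertical bundle with a known description. Its multicurve, or the fact that it is overtwisted, can be found by (C5) and a search. Gluing in this part sends multicurves for $X'$ to multicurves for $X$, or to $*$ if an overtwisted structure results. This map respects the classes, since homeomorphisms extend by the identity and parallel curves remain parallel. Join each class to its image. The graph $\mathcal G_R$ is computable.

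If $\xi$ is overtwisted, then by Proposition~\ref{prop:chain} the vertex given by $W=M$ is joined to $*$ for every $R$.

Suppose that $\xi$ is tight and $R\geq R_0$. By Lemma~\ref{lem:stable}, the contact manifolds represented by one vertex are all tight or all overtwisted. An edge between two frames joins two descriptions of one contact manifold, and an edge to $*$ starts at an overtwisted one. So the vertex given by $W=M$ is not joined to $*$.

Now compute $\mathcal G_1,\mathcal G_2,\dots$, and answer ``tight'' as soon as the two vertices lie in different components. In parallel, run the search for overtwistedness described in Section~\ref{sec:prelim}. Exactly one of the two procedures halts, and its answer is correct.
\end{proof}

\section{Non-loose links}

\begin{theorem}\label{thm:links}
There is an algorithm that decides whether a nonempty Legendrian link, or a nonempty null-homologous transverse link, with irreducible complement in a closed contact 3-manifold is non-loose. In $S^3$, with any contact structure, the irreducibility assumption can be dropped.
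\end{theorem}

\begin{proof}
A Legendrian link is non-loose exactly when the exterior of its standard neighborhood is tight, so Theorem~\ref{thm:main} applies. The exterior of a split link in $S^3$ is a connected sum of irreducible link exteriors. By \cite{Co1}, it is tight exactly when the convex splitting spheres have connected dividing sets and the summands are tight.

A transverse link $\mathcal T$ is loose exactly when one of its Legendrian approximations is loose, and any two approximations have a common negative stabilization \cite{EH}. We show that it suffices to test one of them. Fix a Seifert surface $F$, and put
\[ \delta=\tfrac12\bigl(-\chi(F)-sl(\mathcal T,[F])\bigr),\qquad k_0=2|\delta|+20 . \]
Let $L^-$ be a non-loose approximation, all of whose components have twisting at most $-k_0$ relative to $F$. Let $L$ be obtained from it by one negative stabilization of a component $K$. It is enough to prove that $L$ is non-loose.

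Make $F$ convex with boundary $L$. For a component $Q$ of the negative region, let $n_Q$ be the number of dividing arcs on its boundary. The usual formulas for $tb$ and $rot$ give
\[ \sum_Q\bigl(n_Q-\chi(Q)\bigr)=\delta . \]
A term is negative only for an interior disk, and a term with $n_Q>0$ vanishes only for a half-disk. So if $F$ has at most two contractible dividing curves, then at least ten negative half-disks lie along $K$.

Each of these half-disks gives a negative destabilization of $L$. Any two such destabilizations are Legendrian isotopic, because both are negative stabilizations of the link obtained by removing both half-disks.

Suppose that $L$ is loose. Start with a surface obtained from one for $L^-$; it has no contractible dividing curve. Move it by bypasses, using (C2), until for the first time it has a contractible dividing curve or misses an overtwisted disk in the exterior of $L$.

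Each move leaves one of the negative half-disks along $K$ intact. So all the destabilizations obtained in this way are isotopic to $L^-$. For the last surface they are loose, which is a contradiction.
\end{proof}

Baker and Onaran \cite{BO} define the \emph{tension} of a Legendrian knot in an overtwisted manifold as the least number of stabilizations that make it loose. It is finite by (C3). Testing the stabilizations in turn gives the following.

\begin{corollary}
The tension of a Legendrian knot with irreducible complement in an overtwisted contact 3-manifold is computable.
\end{corollary}

\begin{thebibliography}{EMM}

\bibitem[BO]{BO} K. Baker and S. Onaran, {\em Nonlooseness of nonloose knots}, Algebr. Geom. Topol. 15 (2015), 1031--1066.

\bibitem[Co1]{Co1} V. Colin, {\em Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris 324 (1997), 659--663.

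\bibitem[Co2]{Co2} V. Colin, {\em Recollement de vari\'et\'es de contact tendues}, Bull. Soc. Math. France 127 (1999), 43--69.

\bibitem[CGH]{CGH} V. Colin, E. Giroux and K. Honda, {\em Finitude homotopique et isotopique des structures de contact tendues}, Publ. Math. IH\'ES 109 (2009), 245--293.

\bibitem[DP]{DP} I. Dynnikov and M. Prasolov, {\em An algorithm for comparing Legendrian knots}, preprint, 2023.

\bibitem[El]{El} Y. Eliashberg, {\em Contact 3-manifolds twenty years since J. Martinet's work}, Ann. Inst. Fourier 42 (1992), 165--192.

\bibitem[EP]{EP} D. Epstein and R. Penner, {\em Euclidean decompositions of noncompact hyperbolic manifolds}, J. Differential Geom. 27 (1988), 67--80.

\bibitem[EH]{EH} J. Etnyre and K. Honda, {\em Knots and contact geometry I}, J. Symplectic Geom. 1 (2001), 63--120.

\bibitem[EMM]{EMM} J. Etnyre, H. Min and A. Mukherjee, {\em Non-loose torus knots}, arXiv:2206.14848.

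\bibitem[FT]{FT} D. Fuchs and S. Tabachnikov, {\em Invariants of Legendrian and transverse knots in the standard contact space}, Topology 36 (1997), 1025--1053.

\bibitem[Gi1]{Gi1} E. Giroux, {\em Convexit\'e en topologie de contact}, Comment. Math. Helv. 66 (1991), 637--677.

\bibitem[Gi2]{Gi2} E. Giroux, {\em Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. 141 (2000), 615--689.

\bibitem[Gi3]{Gi3} E. Giroux, {\em Structures de contact sur les vari\'et\'es fibr\'ees en cercles au-dessus d'une surface}, Comment. Math. Helv. 76 (2001), 218--262.

\bibitem[Ho1]{Ho1} K. Honda, {\em On the classification of tight contact structures I}, Geom. Topol. 4 (2000), 309--368.

\bibitem[Ho2]{Ho2} K. Honda, {\em On the classification of tight contact structures II}, J. Differential Geom. 55 (2000), 83--143.

\bibitem[Ho3]{Ho3} K. Honda, {\em Gluing tight contact structures}, Duke Math. J. 115 (2002), 435--478.

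\bibitem[Ho4]{Ho4} K. Honda, {\em Factoring nonrotative $T^2\times I$ layers}, Geom. Topol. 5 (2001), 925--938.

\bibitem[HKM]{HKM} K. Honda, W. Kazez and G. Mati\'c, {\em Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007), 427--449.

\bibitem[IK]{IK} T. Ito and K. Kawamuro, {\em Quasi-right-veering braids and non-loose links}, arXiv:1601.07084.

\bibitem[IK2]{IK2} T. Ito and K. Kawamuro, {\em Twist left-veering open books, overtwistedness, looseness and virtual looseness}, arXiv:1909.05993.

\bibitem[Ku]{Ku} G. Kuperberg, {\em Algorithmic homeomorphism of 3-manifolds as a corollary of geometrization}, Pacific J. Math. 301 (2019), 189--241.

\bibitem[La]{La} M. Lackenby, {\em Word hyperbolic Dehn surgery}, Invent. Math. 140 (2000), 243--282.

\bibitem[Ra]{Ra} C. Rackoff, {\em The covering and boundedness problems for vector addition systems}, Theoret. Comput. Sci. 6 (1978), 223--231.

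\bibitem[Sc]{Sc} A. Schrijver, {\em Theory of linear and integer programming}, Wiley, 1986.

\bibitem[Wa]{Wa} A. Wand, {\em Detecting tightness via open book decompositions}, Geom. Topol. Monogr. 19 (2015), 291--317.

\end{thebibliography}

\end{document}
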